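\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Radial Schur multipliers on CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function of the distance on an unbounded, finite dimensional CAT(0) cube complex is a completely bounded Schur multiplier of the Schatten class $S_p$, $1<p<\infty$, exactly when it is a completely bounded Fourier multiplier of $L_p(\TT)$. This was known for trees. It follows that, for $p\ne2$, the ball multipliers of a CAT(0) cube complex are uniformly completely bounded on $S_p$ if and only if the complex has finite dimension.
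\end{abstract}

\maketitle

\section{Introduction}

In this note we determine which functions of the distance on a finite dimensional CAT(0) cube complex act as completely bounded Schur multipliers on the Schatten classes $S_p$, $1<p<\infty$.

For $p=\infty$, the interest in such multipliers comes from approximation properties of groups. U.~Haagerup, T.~Steenstrup and R.~Szwarc \cite{HSS} described them on homogeneous trees by a trace class condition on a Hankel matrix. E.~Guentner and N.~Higson \cite{GH} and N.~Mizuta \cite{M} used them to show that groups acting properly on finite dimensional CAT(0) cube complexes are weakly amenable. I.~Vergara \cite{V} then found a sufficient condition of Hankel type on these complexes, which depends on the dimension.

We need some notation to describe the case $1<p<\infty$. A \emph{symbol} is a function $M:I\times J\to\CC$. We write $\|M\|_p$ for the least $C\in[0,\infty]$ such that
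$$
\big\|\big(M(x,y)A_{xy}\big)\big\|_{S_p}\le C\,\big\|\big(A_{xy}\big)\big\|_{S_p}
$$
for all finitely supported matrices $(A_{xy})_{x\in I,y\in J}$ whose entries are square matrices of a common, arbitrary size. For $m:\ZZ\to\CC$, we write $\|m\|_{p,\TT}$ for the norm of $\sum z^kA_k\mapsto\sum m(k)z^kA_k$ on $L_p(\TT;S_p)$. These are the completely bounded norms of the Schur and Fourier multipliers \cite{P}. We identify a tree or a cube complex with its set of vertices, denote by $d$ the graph distance in the $1$-skeleton, and set $p_*=\max(p,p')$.

The case of trees was recently settled by A.~Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia and S.~Wang (see also \cite{A}).

\begin{theorem}[\cite{GPPW}]\label{th:tree}
Let $X$ be a tree, $1<p<\infty$, and let $m:\ZZ\to\CC$ be even. Then $\|m\circ d\|_p\le Cp_*^2\|m\|_{p,\TT}$. If $X$ is unbounded, then $\|m\|_{p,\TT}\le\|m\circ d\|_p$.
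\end{theorem}

Their proof rests on a uniform bound for the symbols $z^{d(x,y)}$, $|z|=1$. In a rooted tree, the Gromov product of $x$ and $y$ is the time at which they are separated by a nested sequence of partitions. This turns $z^{d}$ into a noncommutative martingale transform.

Trees are the CAT(0) cube complexes of dimension one. We show that the same description holds in every finite dimension, with no local finiteness and no group action.

\begin{theorem}\label{th:main}
Let $X$ be a CAT(0) cube complex of dimension $N<\infty$ and let $1<p<\infty$. There is a constant $C(p,N)$ such that, for every even $m:\ZZ\to\CC$,
\begin{equation}\label{eq:main}
\|m\circ d\|_p\le C(p,N)\,\|m\|_{p,\TT}.
\end{equation}
If $X$ is unbounded, then $\|m\|_{p,\TT}\le\|m\circ d\|_p$.
\end{theorem}

Thus the class of radial multipliers is the same for all unbounded complexes of finite dimension. Finite dimensionality is also necessary.

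\begin{theorem}\label{th:char}
Let $X$ be a CAT(0) cube complex and let $1<p<\infty$, $p\ne2$. The following are equivalent.
\begin{enumerate}
\item $X$ has finite dimension.
\item $\sup_{|z|=1}\|z^{d}\|_p<\infty$.
\item $\sup_{R\ge0}\|\one_{\{d\le R\}}\|_p<\infty$.
\item $\|m\circ d\|_p<\infty$ for every even $m$ with $\|m\|_{p,\TT}<\infty$.
\end{enumerate}
\end{theorem}

If $X$ embeds isometrically in a finite product of trees, then $z^d$ is a finite product of symbols of trees and the argument of \cite{GPPW} applies. To our knowledge, no other case of \eqref{eq:main} was available. Such embeddings need not exist: V.~Chepoi and M.~Hagen \cite{CH} gave a counterexample of bounded degree, and J.~Davies and H.~Petyt \cite{DP} gave examples of dimension two. A quasi-isometric embedding would not help, since a bounded change of $d$ can alter $z^d$ completely. Nor can one use the martingale of the tree case, because the relation ``the Gromov product of $x$ and $y$ is at least $k$'' is no longer transitive.

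We sort the hyperplanes into layers. Within one layer, inclusion and exclusion lowers the number of pairwise crossing hyperplanes by one. Layers which are two apart interact like the levels of a tree, and this allows us to assemble them with the noncommutative Burkholder inequality of M.~Junge and Q.~Xu \cite{JX}. The use of block diagonal filtrations and the passage from $z^d$ to $m\circ d$ are taken from \cite{GPPW}. Lowering the width of an ordered set by means of its largest antichains is a familiar device in on-line chain partitioning, going back to H.~Kierstead \cite{K}.

The same layers give a weak type $(1,1)$ estimate for truncation to half-spaces (Proposition \ref{prop:half}). Our constants $C(p,N)$ grow very fast with $N$, and we have not determined their true order.

\section{From a cube complex to an ordered set}

We begin with some elementary rules. For symbols $M,M'$ on $I\times J$,
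\begin{equation}\label{eq:rules}
\|MM'\|_p\le\|M\|_p\|M'\|_p,\qquad \|\overline M\|_p=\|M\|_p=\|M\|_{p'}.
\end{equation}
If $\alpha:I'\to I$ and $\beta:J'\to J$ are arbitrary maps, then
\begin{equation}\label{eq:pull}
\|M(\alpha(\cdot),\beta(\cdot))\|_p\le\|M\|_p,
\end{equation}
as one sees by grouping into blocks the rows, and the columns, which have the same image. Multiplying $M(x,y)$ by $u(x)v(y)$ with $|u|=|v|=1$ does not change $\|M\|_p$. Finally, $\|M\|_p$ is the supremum of the norms of the restrictions of $M$ to finite sets.

Let $P$ be a finite partially ordered set, and write $\dn h=\{g\in P: g\le h\}$. A subset $D$ is a \emph{down-set} if $\dn h\subset D$ for all $h\in D$. The \emph{width} of a subset is the largest size of an antichain contained in it, an antichain being a set of pairwise incomparable elements. Let $\Omega_w(P)$ be the set of all down-sets of width at most $w$, including the empty set. For $\chi:P\to\TT$, define
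$$
\Phi_\chi(D,E)=\prod_{h\in D\cap E}\chi(h).
$$
Our main estimate is the following. It is proved in Section \ref{sec:proof}.

\begin{theorem}\label{th:poset}
Let $1<p<\infty$ and $w\ge1$. There is a constant $K_w=K_w(p)$ such that, for every finite partially ordered set $P$ and every $\chi:P\to\TT$, the symbol $\Phi_\chi$ on $\Omega_w(P)\times\Omega_w(P)$ satisfies $\|\Phi_\chi\|_p\le K_w$.
\end{theorem}

Note that the width of $P$ itself is not restricted. In particular, we may not split $P$ into a bounded number of chains.

Now let $X$ be a CAT(0) cube complex of dimension $N$, $1\le N<\infty$. We use only the following standard facts, for which see \cite{S}. Each hyperplane divides the vertices into two \emph{half-spaces}. The distance $d(x,y)$ is the cardinality of the set $\mathcal W(x,y)$ of hyperplanes separating $x$ from $y$. Two hyperplanes \emph{cross} when the four intersections of their half-spaces are nonempty, and a family of pairwise crossing hyperplanes has at most $N$ members.

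Fix a vertex $o$ and a finite set $F$ of vertices. Let $P$ be the set of half-spaces which meet $F$ and do not contain $o$. This set is finite. Order it by reverse inclusion and put
\begin{equation}\label{eq:Dx}
D(x)=\{H\in P: x\in H\},\qquad x\in F.
\end{equation}
Each $D(x)$ is a down-set. If $H,H'\in D(x)$ are incomparable, then $H\setminus H'$ and $H'\setminus H$ are nonempty, $H\cap H'$ contains $x$, and the complement of $H\cup H'$ contains $o$. So their hyperplanes cross. Hence $D(x)\in\Omega_N(P)$.

\begin{prop}\label{prop:phase}
Let $X$ be as above and $1<p<\infty$. For every function $\zeta$ from the set of hyperplanes to $\TT$, the symbol
$$
Z(x,y)=\prod_{\mathfrak h\in\mathcal W(x,y)}\zeta(\mathfrak h)
$$
satisfies $\|Z\|_p\le K_N$. In particular, $\|z^d\|_p\le K_N$ whenever $|z|=1$.
\end{prop}

\begin{proof}
It suffices to estimate $Z$ on $F\times F$. Identify each element of $P$ with its hyperplane. Then $\mathcal W(x,y)$ is the symmetric difference of $D(x)$ and $D(y)$. With $u(x)=\prod_{H\in D(x)}\zeta(H)$ and $\chi=\zeta^{-2}$, we get
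$$
Z(x,y)=u(x)\,u(y)\,\Phi_\chi\big(D(x),D(y)\big).
$$
The conclusion follows from Theorem \ref{th:poset} and \eqref{eq:pull}.
\end{proof}

\section{Application to radial multipliers}

We recall two results on multipliers of $\ZZ$. The first is the transference theorem of S.~Neuwirth and \'E.~Ricard \cite{NR}: the symbol $m(j-k)$ on $\ZZ\times\ZZ$ has norm exactly $\|m\|_{p,\TT}$. The second is J.~Bourgain's Marcinkiewicz theorem \cite{B}, applied to the UMD space $S_p$: for $1<p<\infty$,
\begin{equation}\label{eq:marc}
\|m\|_{p,\TT}\le C_p\Big(\sup_k|m(k)|+\sup_{j\ge0}\sum_{2^j\le|k|<2^{j+1}}|m(k+1)-m(k)|\Big).
\end{equation}
In particular, indicators of intervals and half-lines are uniformly bounded multipliers.

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $N\ge1$. Given Proposition \ref{prop:phase}, we can argue as in \cite{GPPW}. Let $A$ be a finitely supported block matrix on $X\times X$, and let $A^{(k)}$ be obtained by keeping only the entries with $d(x,y)=k$. Put
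$$
F_A(z)=\big(z^{d(x,y)}A_{xy}\big)=\sum_{k\ge0}z^kA^{(k)}.
$$
Proposition \ref{prop:phase}, applied to $z$ and to $\bar z$, gives
$$
K_N^{-1}\|A\|_{S_p}\le\|F_A(z)\|_{S_p}\le K_N\|A\|_{S_p},\qquad z\in\TT.
$$
If $B=(m(d(x,y))A_{xy})$, then $F_B(z)=\sum m(k)z^kA^{(k)}$. Therefore
$$
\|B\|_{S_p}\le K_N\|F_B\|_{L_p(\TT;S_p)}\le K_N\|m\|_{p,\TT}\|F_A\|_{L_p(\TT;S_p)}\le K_N^2\|m\|_{p,\TT}\|A\|_{S_p}.
$$
This is \eqref{eq:main}, with $C(p,N)=K_N^2$.

If $X$ is unbounded, it contains geodesics $x_0,\dots,x_n$ of every length. On such a geodesic, $m(d(x_j,x_k))=m(j-k)$. Thus every finite restriction of the symbol $m(j-k)$ has norm at most $\|m\circ d\|_p$, and transference finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
If $X$ has finite dimension, then (2) is contained in Proposition \ref{prop:phase}, while (3) and (4) follow from Theorem \ref{th:main} and \eqref{eq:marc}.

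Suppose that $X$ has infinite dimension. For every $n$, it contains an $n$-cube $Q$, on which $d$ is the Hamming distance. The restriction of $i^{d}$ to $Q\times Q$ is the matrix
$$
\begin{pmatrix}1&i\\ i&1\end{pmatrix}^{\otimes n},
$$
whose $2^n$ singular values all equal $2^{n/2}$. It is the image under the multiplier $i^d$ of the matrix with all entries $1$, whose $S_p$ norm is $2^n$. Using also \eqref{eq:rules}, we find
\begin{equation}\label{eq:lower}
\big\|i^d|_{Q\times Q}\big\|_p\ge2^{n|1/p-1/2|}.
\end{equation}
So $\|i^d\|_p=\infty$, and (2) fails. So does (4), because
$$
i^{|k|}=i^k\one_{\{k\ge0\}}+(-i)^k\one_{\{k<0\}}
$$
is a multiplier of $L_p(\TT;S_p)$. If (3) held with a bound $C$, each $\one_{\{d=k\}}$ would have norm at most $2C$. The left side of \eqref{eq:lower} would then be at most $2C(n+1)$, which is impossible for large $n$.
\end{proof}

For groups we obtain the following, from Theorem \ref{th:main}, \eqref{eq:pull} and \eqref{eq:marc}.

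\begin{cor}\label{cor:groups}
Let a group $\Gamma$ act by automorphisms on a CAT(0) cube complex of dimension $N<\infty$. Let $o$ be a vertex, $\ell(g)=d(o,go)$, and $1<p<\infty$. For every even $m$, the Herz--Schur symbol $m(\ell(g^{-1}g'))$ on $\Gamma\times\Gamma$ has norm at most $C(p,N)\|m\|_{p,\TT}$. In particular, the balls $\{\ell\le R\}$ define uniformly completely bounded projections on $S_p(\ell_2\Gamma)$, and the set $\{\ell=0\}$ together with the annuli $\{2^j\le\ell<2^{j+1}\}$, $j\ge0$, defines an unconditional decomposition of this space.
\end{cor}

\begin{remark}
One cannot replace $S_p(\ell_2\Gamma)$ by the $L_p$ space of the group von Neumann algebra in Corollary \ref{cor:groups}. By \cite{GPPW}, this already fails for nonabelian free groups, for every $p\ne2$.
\end{remark}

\begin{remark}
Divide the hyperplanes arbitrarily into $q$ classes, and let $d_a(x,y)$ count those of the $a$-th class which separate $x$ from $y$. Apply Proposition \ref{prop:phase} with $\zeta=z_a$ on the $a$-th class. The proof of \eqref{eq:main} then shows that, for $m:\ZZ^q\to\CC$, the norm $\|m(d_1,\dots,d_q)\|_p$ is at most $K_N^2$ times the norm of $m$ as a multiplier of $L_p(\TT^q;S_p)$. The constant does not depend on $q$.
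\end{remark}

\section{Proof of Theorem \ref{th:poset}}\label{sec:proof}

By \eqref{eq:rules} we may assume $2\le p<\infty$. We first state the noncommutative Burkholder inequality in the form we need. Let $\NN_0$ be a full matrix algebra, and let $\NN_0\supset\NN_1\supset\dots\supset\NN_n$ be unital $*$-subalgebras, with trace preserving conditional expectations $\EE_k$. For $A\in\NN_0$ and $1\le k\le n$, put $\Delta_k=\Delta_kA=\EE_{k-1}A-\EE_kA$. Let $s_p(A)$ be the largest of the three numbers
$$
\Big(\sum_k\|\Delta_k\|_{S_p}^p\Big)^{1/p},\quad
\Big\|\Big(\sum_k\EE_k(\Delta_k^*\Delta_k)\Big)^{1/2}\Big\|_{S_p},\quad
\Big\|\Big(\sum_k\EE_k(\Delta_k\Delta_k^*)\Big)^{1/2}\Big\|_{S_p}.
$$
By \cite{JX}, there is $c_p\ge1$, depending only on $p$, such that
\begin{equation}\label{eq:burk}
c_p^{-1}s_p(A)\le\|A-\EE_nA\|_{S_p}\le c_p\,s_p(A).
\end{equation}

By a \emph{filtration} of a finite set $\Omega$ we mean a sequence of partitions $\PP_0,\dots,\PP_n$, each refining the previous one, where $\PP_0=\{\Omega\}$ and $\PP_n$ consists of singletons. The \emph{children} of an atom $\nu\in\PP_{k-1}$ are the atoms of $\PP_k$ contained in $\nu$. The next lemma assembles multipliers attached to the atoms.

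\begin{lemma}\label{lem:glue}
Let $(\PP_k)$ be a filtration of $\Omega$, let $K\ge1$, and let $M$ be a symbol on $\Omega\times\Omega$ with $|M|\le1$. Assume that for every $1\le k\le n$ and $\nu\in\PP_{k-1}$ there is a symbol $f_\nu$, defined on pairs of children of $\nu$, such that $\|f_\nu\|_p\le K$ and
$$
M(x,y)=f_\nu(c,c')\qquad\text{for all children } c\ne c' \text{ and all } x\in c,\ y\in c'.
$$
Then $\|M\|_p\le3c_p^2K$.
\end{lemma}

\begin{proof}
Let $\NN_0$ be the algebra of matrices on $\ell_2(\Omega)\otimes\CC^r$. For $c\subset\Omega$, let $e_c$ be the projection onto $\ell_2(c)\otimes\CC^r$. Let $\NN_k$ consist of the matrices which are block diagonal for $\PP_k$, so that $\EE_kA=\sum_{c\in\PP_k}e_cAe_c$.

Take $A\in\NN_0$, and put $B=(M(x,y)A_{xy})$ and $A_{cc'}=e_cAe_{c'}$. In the following sums, $\nu$ runs over $\PP_{k-1}$ and $c,c'$ run over the children of $\nu$. We have
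$$
\Delta_kA=\sum_\nu\sum_{c\ne c'}A_{cc'},\qquad \Delta_kB=\sum_\nu\sum_{c\ne c'}f_\nu(c,c')A_{cc'}.
$$
Both matrices are block diagonal for $\PP_{k-1}$. On the block $\nu$, the second is obtained from the first by applying the symbol $f_\nu$, with repeated rows and columns. By \eqref{eq:pull},
$$
\|\Delta_kB\|_{S_p}\le K\|\Delta_kA\|_{S_p}.
$$
Next, $|f_\nu(c,c')|\le1$ for $c\ne c'$, because $|M|\le1$. Hence
$$
\EE_k\big((\Delta_kB)^*\Delta_kB\big)=\sum_\nu\sum_{c\ne c'}|f_\nu(c,c')|^2A_{cc'}^*A_{cc'}\le\EE_k\big((\Delta_kA)^*\Delta_kA\big).
$$
The same holds with the adjoints on the other side. Thus $s_p(B)\le Ks_p(A)$, and \eqref{eq:burk} gives
$$
\|B-\EE_nB\|_{S_p}\le c_p^2K\|A-\EE_nA\|_{S_p}\le2c_p^2K\|A\|_{S_p}.
$$
Finally, $\PP_n$ consists of singletons, so $\|\EE_nB\|_{S_p}\le\|\EE_nA\|_{S_p}\le\|A\|_{S_p}$.
\end{proof}

We prove Theorem \ref{th:poset} by induction on $w$. The case $w=1$ is essentially the tree estimate of \cite{GPPW}. An element $D$ of $\Omega_1(P)$ is a chain. Let $D^{(k)}$ consist of its $\min(k,|D|)$ smallest elements, and let $\PP_k$ be the partition of $\Omega_1(P)$ according to the value of $D^{(k)}$. The set $D\cap E$ is an initial segment of both $D$ and $E$. So if $D$ and $E$ lie in distinct children of $\nu\in\PP_{k-1}$, then $D\cap E=D^{(k-1)}$, which depends only on $\nu$. Lemma \ref{lem:glue} applies with constant symbols $f_\nu$, and we may take $K_1=3c_p^2$.

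From now on, let $w\ge2$ and assume the theorem for $w-1$. Put $P_{-1}=P_0=\emptyset$ and, for $k\ge1$,
\begin{equation}\label{eq:layers}
P_k=\{h\in P:\ \dn h\setminus P_{k-1}\text{ has width at most }w-1\}.
\end{equation}
Each $P_k$ is a down-set. It contains $P_{k-1}$ and, since $w\ge2$, all minimal elements of $P\setminus P_{k-1}$. Therefore $P_k=P$ for large $k$. We call $L_k=P_k\setminus P_{k-1}$ the $k$-th \emph{layer}, and give it the order induced by $P$.

The first property of the layers is that an element of a down-set determines everything which lies two or more layers below it.

\begin{lemma}\label{lem:rigid}
Let $k\ge-1$, $D\in\Omega_w(P)$ and $h\in D\setminus P_{k+1}$. Then
$$
D\cap P_k=\dn h\cap P_k.
$$
Consequently, if $D,E\in\Omega_w(P)$ and $D\cap P_k\ne E\cap P_k$, then $D\cap E\subset P_{k+1}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $k\le0$. Since $h\notin P_{k+1}$, the set $\dn h\setminus P_k$ contains an antichain $\{a_1,\dots,a_w\}$, and this antichain lies in $D$. Let $g\in D\cap P_k$. As $D$ has width at most $w$, the element $g$ is comparable with some $a_j$. We cannot have $a_j\le g$, because $P_k$ is a down-set which contains $g$ and not $a_j$. Hence $g\le a_j\le h$. This proves $D\cap P_k\subset\dn h\cap P_k$, and the opposite inclusion holds because $D$ is a down-set.

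For the last assertion, an element $h$ of $(D\cap E)\setminus P_{k+1}$ would give $D\cap P_k=\dn h\cap P_k=E\cap P_k$.
\end{proof}

The second property is that the width can be lowered inside a layer. Put $\ep_s=1$ for $1\le s\le w$ and $\ep_s=-1$ for $w<s\le2w-1$.

\begin{lemma}\label{lem:lower}
For each $k\ge1$ there are maps $\sigma_s:\Omega_w(L_k)\to\Omega_{w-1}(L_k)$, $1\le s\le2w-1$, such that
\begin{equation}\label{eq:signed}
\one_D=\sum_{s=1}^{2w-1}\ep_s\one_{\sigma_s(D)},\qquad D\in\Omega_w(L_k).
\end{equation}
\end{lemma}

\begin{proof}
The maximal elements of $D$ form an antichain. List them as $h_1,\dots,h_r$, where $r\le w$. Put $D_j=\dn h_j\cap L_k$ for $j\le r$ and $D_j=\emptyset$ for $r<j\le w$. These are down-sets of $L_k$ whose union is $D$. For $j\le r$ we have $D_j=\dn h_j\setminus P_{k-1}$, which has width at most $w-1$ by \eqref{eq:layers}. The sets
$$
D_j'=D_j\cap(D_1\cup\dots\cup D_{j-1}),\qquad 2\le j\le w,
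$$
are also down-sets of $L_k$. They have width at most $w-1$ since $D_j'\subset D_j$. It remains to note that $\one_D=\sum_{j=1}^w\one_{D_j}-\sum_{j=2}^w\one_{D_j'}$.
\end{proof}

We can now estimate the contribution of one layer. For $D,E\in\Omega_w(L_k)$, write $\Psi_k(D,E)=\prod_{h\in D\cap E}\chi(h)$. Multiplying the identities \eqref{eq:signed} for $D$ and $E$ gives
$$
\one_{D\cap E}=\sum_{s,t=1}^{2w-1}\ep_s\ep_t\,\one_{\sigma_s(D)\cap\sigma_t(E)}.
$$
Since $\chi$ takes its values in the group $\TT$, it follows that
$$
\Psi_k(D,E)=\prod_{s,t=1}^{2w-1}\Phi_{\chi^{\ep_s\ep_t}}\big(\sigma_s(D),\sigma_t(E)\big).
$$
The induction hypothesis, applied to the ordered set $L_k$, controls each factor. By \eqref{eq:rules} and \eqref{eq:pull},
\begin{equation}\label{eq:onelayer}
\|\Psi_k\|_p\le K_{w-1}^{(2w-1)^2}.
\end{equation}

To assemble the layers, we separate the odd ones from the even ones. For $a\in\{-1,0\}$, put
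$$
L^a=\bigcup_{j\ge1}L_{a+2j},\qquad \Phi^a(D,E)=\prod_{h\in D\cap E\cap L^a}\chi(h).
$$
Then $\Phi_\chi=\Phi^{-1}\Phi^0$, where the superscripts are indices. For $j\ge0$, let $\PP^a_j$ be the partition of $\Omega_w(P)$ according to the value of $D\cap P_{a+2j}$. Stopped at a large index, this sequence is a filtration of $\Omega_w(P)$.

Fix $a$ and $j\ge1$, and put $k=a+2j$. Let $D$ and $E$ lie in distinct children of an atom $\nu\in\PP^a_{j-1}$. This means that
$$
D\cap P_{k-2}=E\cap P_{k-2},\qquad D\cap P_k\ne E\cap P_k.
$$
Lemma \ref{lem:rigid} gives $D\cap E\subset P_{k+1}$. The layers $L_{k-1}$ and $L_{k+1}$ do not meet $L^a$. Hence we have the disjoint union
$$
D\cap E\cap L^a=(D\cap P_{k-2}\cap L^a)\cup(D\cap E\cap L_k).
$$
The first set on the right depends only on $\nu$. Therefore
$$
\Phi^a(D,E)=\gamma_\nu\,\Psi_k(D\cap L_k,E\cap L_k)
$$
for some $\gamma_\nu\in\TT$. The set $D\cap L_k$ belongs to $\Omega_w(L_k)$ and depends only on the child of $\nu$ containing $D$. So the right side defines a symbol $f_\nu$ on pairs of children of $\nu$. By \eqref{eq:pull} and \eqref{eq:onelayer}, its norm is at most $K_{w-1}^{(2w-1)^2}$.

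Lemma \ref{lem:glue} thus applies to both symbols $\Phi^a$. Multiplying the two bounds, we obtain $\|\Phi_\chi\|_p\le K_w$ with
\begin{equation}\label{eq:Kw}
K_w=\Big(3c_p^2\,K_{w-1}^{(2w-1)^2}\Big)^2.
\end{equation}
This completes the proof of Theorem \ref{th:poset}.

\begin{remark}
One may take $c_p=O(p)$ as $p\to\infty$ \cite{R}. By \eqref{eq:Kw} and duality, for fixed $N$ the constant $C(p,N)$ grows at most like a power of $p_*$ as $p_*\to\infty$. For fixed $p\ne2$, \eqref{eq:lower} shows that it must grow at least exponentially with $N$. Our upper bound is much larger than that.
\end{remark}

We end with the estimate for half-spaces. Here the layers can be assembled without martingales, and the dependence on $p$ is that of the triangular truncation. Recall from \cite{GK} that this truncation has norm $O(p_*)$ on $S_p$ and maps $S_1$ into the weak trace class $S_{1,\infty}$.

\begin{prop}\label{prop:half}
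Let $X$ be a CAT(0) cube complex of dimension $N$, $1\le N<\infty$. Consider the symbol $M(H,x)=\one_H(x)$, where $H$ is a half-space and $x$ is a vertex. Then $\|M\|_p\le C_N\,p_*$ for $1<p<\infty$, and the multiplier maps $S_1$ into $S_{1,\infty}$ with norm at most $C_N$.
\end{prop}

\begin{proof}
Call a symbol on $P\times\Omega$ an \emph{interval symbol} if, for some linear order on $\Omega$, each of its rows is the indicator of an interval, possibly empty. We claim that on $P\times\Omega_w(P)$,
\begin{equation}\label{eq:intervals}
\one_D(h)=\sum_{t=1}^{n_w}\eta_tJ_t(h,D),
\end{equation}
where the $J_t$ are interval symbols, and the number $n_w$ and the signs $\eta_t$ depend only on $w$. Given a filtration, any ordering of the children of each atom induces a lexicographic order on $\Omega$. In that order, a union of consecutive children of an atom is an interval.

For $w=1$, the set of those $D$ which contain $h$ is empty or is an atom of the filtration used above. So $n_1=1$.

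Let $w\ge2$. Let $J_t^k$ and $\eta_t$, $t\le n_{w-1}$, be given by the claim for $L_k$ and $w-1$. Suppose that $h\in L_k$ with $k=a+2j$. By Lemma \ref{lem:rigid}, there is an atom $\nu(h)\in\PP^a_{j-1}$ which contains every $D\in\Omega_w(P)$ with $h\in D$.

Fix $a$, $s$ and $t$. For each $j\ge1$ and $k=a+2j$, order the children of each atom of $\PP^a_{j-1}$ by the position of $\sigma_s(D\cap L_k)$ in the linear order attached to $J^k_t$, breaking ties arbitrarily. Consider the symbol equal to
$$
\one_{\nu(h)}(D)\,J_t^k\big(h,\sigma_s(D\cap L_k)\big)\qquad\text{for } h\in L_k\subset L^a,
$$
and to $0$ for $h\notin L^a$. It is an interval symbol for the resulting lexicographic order. Sum these symbols over $a,s,t$ with the signs $\ep_s\eta_t$. By \eqref{eq:signed}, the sum is $\one_{\nu(h)}(D)\one_D(h)=\one_D(h)$. This proves \eqref{eq:intervals}, with $n_w=2(2w-1)n_{w-1}$.

An interval symbol is the difference of two symbols $\one_{\{\alpha(h)\le\beta(D)\}}$ with $\alpha,\beta$ real valued. List the rows and columns together in increasing order of $\alpha$ and $\beta$, with rows first in case of a tie. Each such symbol then becomes a submatrix of the standard triangular one, and this remains true when rows and columns are repeated. By \eqref{eq:Dx} and \eqref{eq:intervals}, both estimates hold, uniformly over finite sets of vertices, for the rows $H$ which do not contain $o$. For the other rows, write $\one_H=1-\one_{H^c}$.
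\end{proof}

\begin{remark}
If $\Gamma$ acts on $X$, Proposition \ref{prop:half} shows that $g\mapsto\one_H(go)$ is a completely bounded Herz--Schur multiplier of $S_p(\ell_2\Gamma)$. For actions on trees and on certain buildings, and for some Coxeter groups, symbols of this kind are known to be Fourier multipliers as well \cite{MR,GPX,LX}. Our layers depend on the vertex $o$, and we do not obtain that conclusion for general cube complexes.
\end{remark}

\begin{thebibliography}{GPPW}

\bibitem[A]{A} C. Arhancet, \emph{Radial Schur multipliers on trees and quantitative Fourier--Schur separation}, arXiv:2610.30832.

\bibitem[B]{B} J. Bourgain, \emph{Vector-valued singular integrals and the $H^1$--BMO duality}, in Probability theory and harmonic analysis (Cleveland, 1983), Dekker, 1986, 1--19.

\bibitem[CH]{CH} V. Chepoi and M. Hagen, \emph{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes}, J. Combin. Theory Ser. B 103 (2013), 428--467.

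\bibitem[DP]{DP} J. Davies and H. Petyt, \emph{CAT(0) square complexes that do not embed into finite products of trees}, arXiv:2609.17285.

\bibitem[GK]{GK} I. Gohberg and M. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.

\bibitem[GPPW]{GPPW} A. Gonz\'alez-P\'erez, J. Parcet, J. P\'erez Garc\'ia and S. Wang, \emph{Radial Schur multipliers on trees and the failure of Fourier-Schur transference}, arXiv:2610.15881.

\bibitem[GPX]{GPX} A. Gonz\'alez-P\'erez, J. Parcet and R. Xia, \emph{Noncommutative Cotlar identities for groups acting on tree-like structures}, arXiv:2209.05298.

\bibitem[GH]{GH} E. Guentner and N. Higson, \emph{Weak amenability of CAT(0)-cubical groups}, Geom. Dedicata 148 (2010), 137--156.

\bibitem[HSS]{HSS} U. Haagerup, T. Steenstrup and R. Szwarc, \emph{Schur multipliers and spherical functions on homogeneous trees}, Internat. J. Math. 21 (2010), 1337--1382.

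\bibitem[JX]{JX} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. 31 (2003), 948--995.

\bibitem[K]{K} H. Kierstead, \emph{An effective version of Dilworth's theorem}, Trans. Amer. Math. Soc. 268 (1981), 63--77.

\bibitem[LX]{LX} X.-Q. Lu and R. Xia, \emph{Hilbert transforms on Coxeter groups and groups acting on buildings}, arXiv:2508.18176.

\bibitem[MR]{MR} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, Duke Math. J. 166 (2017), 2153--2182.

\bibitem[M]{M} N. Mizuta, \emph{A Bo\.zejko--Picardello type inequality for finite-dimensional CAT(0) cube complexes}, J. Funct. Anal. 254 (2008), 760--772.

\bibitem[NR]{NR} S. Neuwirth and \'E. Ricard, \emph{Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group}, Canad. J. Math. 63 (2011), 1161--1187.

\bibitem[P]{P} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque 247 (1998).

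\bibitem[R]{R} N. Randrianantoanina, \emph{Conditioned square functions for noncommutative martingales}, Ann. Probab. 35 (2007), 1039--1070.

\bibitem[S]{S} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995), 585--617.

\bibitem[V]{V} I. Vergara, \emph{Radial Schur multipliers on some generalisations of trees}, arXiv:1803.06692.

\end{thebibliography}

\end{document}
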